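\documentclass[12pt]{amsart}
\usepackage{amssymb, fullpage, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}

\title{A parity argument for the lower spectral gap of Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ and $\mu_2$ be the smallest and the second largest normalized adjacency eigenvalues of an undirected, connected, non-bipartite graph of degree $d$. Saha proved that $1+\mu=\Omega((1-\mu_2)/d)$ for Cayley graphs, Cayley sum graphs, their twists, and vertex-transitive graphs, and that the factor $d$ can be dropped when the underlying group is simple or has odd order. We give a short, elementary proof of both statements. It rests on the fact that a sum of three signs is never zero.
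\end{abstract}

\maketitle

\section{Introduction}

By the discrete Cheeger--Buser inequality \cite{Dod84, AM85, Alo86}, the expansion of a $d$-regular graph controls its \emph{spectral gap} $1-\mu_2$, where $\mu_2$ is the second largest eigenvalue of the normalized adjacency operator. In general, expansion does not control the \emph{lower spectral gap} $1+\mu$, where $\mu$ is the smallest eigenvalue. Breuillard, Green, Guralnick and Tao found that it does so for non-bipartite Cayley graphs of bounded degree \cite[Appendix E]{BGGT15}. Explicit bounds, and extensions to related graphs, are due to Biswas \cite{Bis19}, Biswas and Saha \cite{BS21, BS22, BS23}, Moorman, Ralli and Tetali \cite{MRT22}, and Hu and Liu \cite{HL23}, among others.

Li and Liu \cite{LL23} approached the problem through the multiplicity of $\mu$, following a remark in \cite{BGGT15}. If $\mu$ is a simple eigenvalue of a non-bipartite vertex-transitive graph, then $1+\mu\geq 2/d$. If it is not simple, they apply an isoperimetric inequality to the product of two eigenfunctions, and get $1+\mu=\Omega((1-\mu_2)^2)$. Saha \cite[Theorem 1.1]{Sah23} obtained bounds that are linear in the spectral gap. For the graphs in Theorem \ref{Thm:Main} below, he proved that $1+\mu\geq (1-\mu_2)/(50000d)$, and that $1+\mu\geq(1-\mu_2)/2525$ if the underlying group is simple or has odd order. His proof estimates the correlations between the positive part of an eigenfunction and its translates, and builds a subgroup of index two by a method of Fre\u{\i}man.

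Recently, Ding, Hu, Liu and Zhou \cite[Theorem 1.2]{DHLZ26} proved that $1+\mu\geq\min\{2/d,(1-\mu_2)/4\}$ for connected, non-bipartite, even-walk-regular simple graphs, and checked that the graphs considered by Saha are even-walk-regular. They also argue by multiplicity. A multiple eigenvalue is handled by a sharp comparison between the two ends of the spectrum of a nonnegative matrix. This comes from a trace inequality for rescaled entrywise squares of positive semidefinite matrices \cite[Lemma 3.2]{DHLZ26}, combined either with Dold's theorem on equivariant maps or with Ky Fan's principle.

The purpose of this article is to prove Saha's theorem with no tools beyond the Rayleigh quotient and the triangle inequality. We obtain it in the following form.

\begin{theorem}
\label{Thm:Main}
Let $\Gamma$ be a finite, undirected, connected, non-bipartite graph of degree $d$. Assume that it is vertex-transitive, or that it is a Cayley graph or a Cayley sum graph, possibly twisted. Then
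$$
1+\mu\geq\min\left\{\frac2d,\frac{1-\mu_2}{9}\right\}\geq\frac{1-\mu_2}{9d}.
$$
If, in addition, the underlying group is simple or has odd order, then
$$
1+\mu\geq\frac{1-\mu_2}{9}.
$$
\end{theorem}

The idea is as follows. When $1+\mu$ is small compared with $1-\mu_2$, every suitably normalized $\mu$-eigenfunction is close to its own sign. If the eigenspace contained a plane, then three such eigenfunctions would add up to zero, whereas their signs add up to an odd integer at every vertex. So the eigenspace is a line, and symmetry then forces it to be spanned by a function with values $\pm1$.

This parity argument (Proposition \ref{Prop:Parity}) is, to our knowledge, new. It takes the place of the correlation estimates and Fre\u{\i}man's method in \cite{Sah23}, and of the matrix comparison theorem in \cite{DHLZ26}. The division into cases by multiplicity is that of Li and Liu. The other steps are also known, and we prove and credit them where they occur. The gain over \cite{DHLZ26} lies in the proof: our constant $1/9$ is better than Saha's, but weaker than their optimal $1/4$.

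\section{Notations}

Let $V$ be the vertex set of $\Gamma$, with $n=|V|\geq2$. All functions on $V$ are real-valued, and we put
$$
\langle f,g\rangle:=\frac1n\sum_{x\in V}f(x)g(x),\qquad \|f\|:=\sqrt{\langle f,f\rangle}.
$$
The function $\sgn f$ is equal to $1$ where $f\geq0$, and to $-1$ elsewhere. Thus $\|\sgn f\|=1$, even if $f$ has zeros.

Write $a_{xy}$ for the number of edges from $x$ to $y$. Loops and multiple edges are allowed. The one exception is that, in the last assertion of Theorem \ref{Thm:Main}, a graph on two vertices must have no multiple edges (see Remark \ref{Rmk:Two}).

The graphs of Cayley type are described by a finite group $G$, a subset (or multiset) $S$ of $G$ of size $d$, a sign $\epsilon=\pm1$ and a permutation $\sigma$ of $G$. We take $V=G$, and draw an edge from $x$ to $\sigma(x^\epsilon s)$ for each $s\in S$. For trivial $\sigma$, this is the Cayley graph if $\epsilon=1$, and the Cayley sum graph if $\epsilon=-1$. Their twists \cite{BS22} arise when $\sigma$ is an automorphism or an anti-automorphism. We call $G$ the \emph{underlying group}. For a vertex-transitive graph, this term refers to any finite group $G$ acting transitively by graph automorphisms.

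\begin{condition}
\label{Cond:Graph}
The graph $\Gamma$ is connected and non-bipartite, and we have $a_{xy}=a_{yx}$ and $\sum_z a_{xz}=d$ for all $x,y\in V$.
\end{condition}

This condition is assumed from now on. The normalized adjacency operator, given by $(Af)(x)=\frac1d\sum_y a_{xy}f(y)$, is then self-adjoint. It has $1$ as a simple eigenvalue, with the constant eigenfunction $1_V$, and its other eigenvalues lie in $[\mu,\mu_2]\subset(-1,1)$. As in \cite{Sah23}, set
$$
\varkappa:=\frac{1+\mu}{1-\mu_2}>0.
$$

\begin{condition}
\label{Cond:Group}
A group $G$ acts transitively on $V$, and the induced action on functions, $(\tau\cdot f)(x)=f(\tau^{-1}\cdot x)$, commutes with $A^2$.
\end{condition}

The symmetry of walks of even length was used earlier in \cite{BS22, DHLZ26}.

\begin{theorem}
\label{Thm:General}
Under Conditions \ref{Cond:Graph} and \ref{Cond:Group}, if $\varkappa<1/9$, then $1+\mu\geq2/d$ and $G$ has a subgroup of index two.
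\end{theorem}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Condition \ref{Cond:Group} is clear for a vertex-transitive graph. For a graph of Cayley type, since $A$ is symmetric and $\sigma$ is bijective, the $(x,y)$-entry of $d^2A^2$ is
$$
\sum_z a_{xz}a_{yz}=\#\{(s,t)\in S\times S \,:\, x^\epsilon s=y^\epsilon t\}.
$$
Let $G$ act on itself by $\tau\cdot x=\tau x$ if $\epsilon=1$, and by $\tau\cdot x=x\tau^{-1}$ if $\epsilon=-1$. This action is transitive, and it preserves the above count because $(\tau\cdot x)^\epsilon=\tau x^\epsilon$. So Condition \ref{Cond:Group} holds in all cases.

The first assertion now follows from Theorem \ref{Thm:General} and $1-\mu_2\leq2$. So does the second when $|G|\neq2$, since a group that is simple or of odd order then has no subgroup of index two. If $|G|=2$, then $\Gamma$ consists of one edge with a loop at each end, so $\mu=\mu_2=0$ and the second assertion holds as well.
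\end{proof}

It remains to prove Theorem \ref{Thm:General}. In Section \ref{Sec:Multiple}, we show that $\mu$ is a simple eigenvalue when $\varkappa<1/9$. The group enters only in Section \ref{Sec:Simple}.

\section{A multiple eigenvalue yields a lower bound on $\varkappa$}
\label{Sec:Multiple}

The estimate \eqref{Eqn:Rayleigh} below is due to Li and Liu \cite[Lemma 3]{LL23}. Saha used it to approximate an eigenfunction by a multiple of its sign \cite[Lemma 3.1]{Sah23}, and the following is a variant of this.

\begin{lemma}[Rounding to signs]
\label{Lemma:Sign}
If $Af=\mu f$ and $\|f\|^2=1-\varkappa$, then $\|\sgn f-f\|\leq\sqrt\varkappa$.
\end{lemma}

\begin{proof}
The component of $|f|$ orthogonal to $1_V$ has squared norm $\|f\|^2-\langle|f|,1_V\rangle^2$. Using the definition of $\mu_2$, and then the nonnegativity of the entries of $A$, we get
\begin{equation}
\label{Eqn:Rayleigh}
(1-\mu_2)\bigl(\|f\|^2-\langle|f|,1_V\rangle^2\bigr)
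\leq\langle(I-A)|f|,|f|\rangle
\leq\langle(I+A)f,f\rangle
=(1+\mu)\|f\|^2.
\end{equation}
Hence $\langle|f|,1_V\rangle^2\geq(1-\varkappa)\|f\|^2=(1-\varkappa)^2$, and
\[
\|\sgn f-f\|^2=1-2\langle|f|,1_V\rangle+\|f\|^2\leq1-2(1-\varkappa)+(1-\varkappa)=\varkappa.\qedhere
\]
\end{proof}

\begin{proposition}[Three signs cannot cancel]
\label{Prop:Parity}
If $\varkappa<1/9$, then $\mu$ is a simple eigenvalue of $A$.
\end{proposition}

\begin{proof}
Otherwise, the $\mu$-eigenspace contains a plane. In this plane, choose $f_1,f_2,f_3$ of norm $\sqrt{1-\varkappa}$ at mutual angles of $120^\circ$, so that $f_1+f_2+f_3=0$. The function $\sum_i\sgn f_i$ takes only odd integer values. Thus Lemma \ref{Lemma:Sign} gives the contradiction
\[
1\leq\Bigl\|\sum_{i=1}^3\sgn f_i\Bigr\|
=\Bigl\|\sum_{i=1}^3(\sgn f_i-f_i)\Bigr\|
\leq3\sqrt\varkappa<1.\qedhere
\]
\end{proof}

\section{A simple eigenvalue yields an index two subgroup}
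\label{Sec:Simple}

We now apply to $A^2$ the classical argument of Petersdorf and Sachs \cite{PS70} on simple eigenvalues of vertex-transitive graphs. Li and Liu use this argument for $A$, together with the resulting character \cite[Section 4]{LL23}. The observation that the $\mu$-eigenspace is $G$-invariant when $\varkappa<1$ is from the proof of \cite[Lemma 8.1]{Sah23}.

\begin{proof}[Proof of Theorem \ref{Thm:General}]
Since $0<\varkappa<1$, we have $\mu_2<-\mu<1$, so $-\mu$ is not an eigenvalue of $A$. Therefore
$$
\ker(A^2-\mu^2I)=\ker(A-\mu I).
$$
This space is $G$-invariant by Condition \ref{Cond:Group}, and it is a line by Proposition \ref{Prop:Parity}. Let $f$ span it, scaled so that $f(x)=1$ for some vertex $x$. As $G$ preserves norms, we have $\tau\cdot f=\chi(\tau)f$ for a homomorphism $\chi:G\to\{\pm1\}$. By transitivity, all the values of $f$ are $\pm1$. Hence the positive number
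$$
d(1+\mu)=d+d\,(Af)(x)=\sum_y a_{xy}\bigl(1+f(y)\bigr)
$$
is an even integer, which gives $1+\mu\geq2/d$. Finally, $f$ is not constant since $\mu\neq1$. So $\chi$ is nontrivial, and its kernel has index two in $G$.
\end{proof}

\begin{remark}
\label{Rmk:Two}
The convention on graphs with two vertices holds automatically when $S$ is a set, and it is needed in any version of the theorem. Indeed, take $G=\mathbb Z/2\mathbb Z$, join its two elements by $d-1$ edges, and put a loop at each. Then $\mu=\mu_2=-1+2/d$, so $\varkappa=1/(d-1)$ is not bounded away from zero, although $G$ is simple.
\end{remark}

\end{document}
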